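# SHORT PROOFS OF THE SILVERBERG–ZARHIN THEOREMS ON POLARIZATIONS AND INERTIA GROUPS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In this note we give short proofs of the two principal theorems of Silverberg and Zarhin [9]. The first (Theorem 7.1 of [9]) produces isogeny classes of supersingular abelian varieties in which a given odd prime $\ell$ divides the degree of every polarization. The second (Theorem 4.3 of [9]) says that the $\ell$-adic obstruction behind these examples disappears in small dimension. Over $\mathbf{Q}_\ell$, it says that a subgroup of $\mathrm{Sp}_{2d}(\mathbf{Q}_\ell)$ of inertia type can be moved into $\mathrm{Sp}_{2d}(\mathbf{Z}_\ell)$ by an element of $\mathrm{GL}_{2d}(\mathbf{Q}_\ell)$ whenever $\ell>d+1$. We prove both at full strength, as Theorem 6.1 and Corollary 4.2. The two proofs are independent, and neither uses a result of [9].

In [9], the theorem on polarizations is proved by showing that a Tate module is absolutely irreducible, classifying the stable lattices and the invariant forms in a tensor product, computing with an inverse different, and splitting off a trivial summand. Howe [4] later gave a simple construction of other isogeny classes with the same property. He determines an endomorphism ring and counts Jordan–Hölder factors, and his elliptic curves have no complex multiplication, so his theorem does not contain that of [9]. The closest later argument is in §3 of [11]. There all stable lattices and invariant forms are shown to be tensor products, which reduces the question to one about symmetric forms.

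Our proof classifies neither lattices nor forms, and needs no irreducibility. It uses three elements $\tau,j,\sigma$ of the Galois group. If $f$ is an invariant alternating form, then on a suitable eigenspace of $\tau$ the form $f(x,jy)$ is symmetric, so the form $f(x,j(\sigma-\sigma^{-1})y)$ is alternating. The determinant of the last form is a square, while $\sigma-\sigma^{-1}$ has determinant $\ell$. Hence $\ell$ divides $\det f$ (Proposition 3.4). The use of $\sigma-\sigma^{-1}$ to compute the determinant of a symmetric form is a known device (see Proposition 5.1 of [1]; compare [3]). The abelian varieties are those constructed in [9].

The proof of the second theorem in [9] uses Serre's theorem on group algebras of inertia groups, Clifford theory, fields of character values, and the Jacobson density and Skolem–Noether theorems. Similar tools are used for the related embedding theorem of [10]. We replace them by a computation with one conjugacy class sum (Lemma 3.1). Its ingredients are classical: the congruence between the trace of an $\ell$-element and the dimension, and the norm argument used to test $X^\ell-c$ for irreducibility. We keep from [9] the reduction to simple modules and the rescaling of the form. Lemma 3.2 is standard, and we include a proof. The choice of a maximal lattice in Lemma 3.3 is also standard (see §5.2 of [7], which follows Thompson).

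In §5 we show that Proposition 3.4 also gives the sharpness of the bound in §4. The embeddings over $\mathbf{F}_\ell$ in §5 of [9] are a separate matter, and we do not treat them.

## 2. Definitions and notation

Throughout, $p$ and $\ell$ are distinct primes. Put $q=p$ if $p$ is odd, and $q=4$ if $p=2$. We write $\zeta_n$ for a primitive $n$-th root of unity in characteristic zero, and $\boldsymbol{\mu}_n$ for the group it generates.

The letter $K$ denotes a complete discretely valued field of characteristic zero, with valuation ring $\mathcal{O}$, maximal ideal $\mathfrak{m}$, and residue field $k$ of characteristic $\ell$. Its valuation $v$ satisfies $v(K^\times)=\mathbf{Z}$ and $v(0)=\infty$, and is extended to an algebraic closure. Put $e=v(\ell)$. Then

$$v(1-\zeta_\ell)=e/(\ell-1). \tag{1}$$

If $f$ is an $\mathcal{O}$-valued bilinear form on a free $\mathcal{O}$-module of finite rank, then $\det f$ denotes the determinant of a Gram matrix. The form is *perfect* if $\det f$ is a unit. Recall that the determinant of an alternating form is a square, possibly zero.

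**Definition 2.1.** A $K[G]$-module is *symplectic* if it is finite-dimensional and carries a nondegenerate $G$-invariant alternating form. A *perfect lattice* in it is a $G$-stable $\mathcal{O}$-lattice that carries some perfect $G$-invariant alternating form.

**Definition 2.2.** A finite group is *of inertia type* if it is an extension of a cyclic group of order prime to $p$ by a normal $p$-subgroup.

**Definition 2.3.** For odd $p$, put $N_p=\boldsymbol{\mu}_p\rtimes C_{2(p-1)}$, where the cyclic group $C_{2(p-1)}$ acts through a surjection onto $\mathrm{Aut}(\boldsymbol{\mu}_p)$. Let $N_2$ be the quaternion group of order $8$.

## 3. Lemmas

The first three results are used in §4. The fourth is all that is needed for §6.

**Lemma 3.1.** *Suppose a finite group $G$ is generated by a normal subgroup $N$ and an element $\sigma$ whose order $s$ is a power of $\ell$. Suppose $V$ is a simple $K[G]$-module of dimension prime to $\ell$, and the division algebra $D=\mathrm{End}_G(V)$ has no element of multiplicative order $\ell$. Then $V$ is a simple $K[N]$-module.*

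*Proof.* Let $R$ be the image of $K[N]$ in $\mathrm{End}_K(V)$, and put

$$z=\sum_{g\in N}g\sigma g^{-1}\in\mathrm{End}_K(V).$$

Since $N$ is normal, $z$ commutes with $N$ and with $\sigma$, and $z\sigma^{-1}\in R$. The eigenvalues of $\sigma$ are $\ell$-power roots of unity, so $\mathrm{tr}(\sigma)\equiv\dim V\not\equiv0\pmod{\mathfrak{m}}$. Thus $\mathrm{tr}(z)=\#N\cdot\mathrm{tr}(\sigma)\neq0$, and $z$ is a nonzero element of $D$.

Consider the subfields $M=K[z]$ and $F=K[z^s]$ of $D$. We have $F\subseteq R$, because $z^s=(z\sigma^{-1})^s$. The degree $m=[M:F]$ divides $\dim V$, so it is prime to $\ell$. The element $\omega=z^m/\mathrm{Norm}_{M/F}(z)$ satisfies $\omega^s=1$, so $\omega=1$ by the hypothesis on $D$. Now $z^m$ and $z^s$ both lie in $F$, and hence so does $z$. Therefore $\sigma^{-1}=z^{-1}(z\sigma^{-1})\in R$, and every $N$-stable subspace of $V$ is $G$-stable. □

**Lemma 3.2.** *Suppose $N$ is a finite group of order prime to $\ell$, and $T$ is an $N$-stable lattice in a simple $K[N]$-module $V$. Then every $N$-invariant alternating form $f$ with $f(T,T)=\mathcal{O}$ is perfect on $T$.*

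*Proof.* The radical $U$ of $f$ modulo $\mathfrak{m}$ is a proper $N$-stable subspace of $T/\mathfrak{m}T$. Lift a projection onto $U$ to an endomorphism of $T$, and average its $N$-conjugates. This gives $a\in\mathrm{End}_N(T)$ whose reduction is again a projection onto $U$. By Schur's Lemma $K[a]$ is a field, so the characteristic polynomial of $a$ is a power of an irreducible polynomial. By Hensel's Lemma, its reduction cannot have both $0$ and $1$ as roots. Hence $U=0$. □

**Lemma 3.3.** *Suppose $M/K$ is a finite extension with residue field $k$, a finite group $G$ acts on $V=M$ through $M^\times$, and $V$ is a symplectic $K[G]$-module. Then $V$ has a perfect lattice.*

*Proof.* The image $R$ of $\mathcal{O}[G]$ lies between $\mathcal{O}$ and the valuation ring of $M$, which is integral over $R$. So $R$ is local with residue field $k$, and every simple $R$-module is one-dimensional over $k$.

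Let $f$ be the form on $V$, and write $T^*=\{x\in V:f(x,T)\subseteq\mathcal{O}\}$ for the dual of a lattice $T$. Choose $T$ maximal among the $G$-stable lattices with $T\subseteq T^*$. This is possible because all such lattices containing a given one lie in its dual. If $T\neq T^*$, then $T^*/T$ has a simple $R$-submodule, which must have the form $(T+\mathcal{O}x)/T$. Since $f(x,x)=0$, the form $f$ is $\mathcal{O}$-valued on the $G$-stable lattice $T+\mathcal{O}x$. This contradicts maximality, so $T=T^*$. □

**Proposition 3.4.** *Suppose $\ell$ is odd, $T$ is a free $\mathcal{O}$-module of finite rank, and $f:T\times T\to\mathcal{O}$ is alternating. Suppose $\tau,j,\sigma$ are automorphisms of $T$ that preserve $f$ and satisfy*

$$\tau^s=\sigma^\ell=1,\qquad j\tau=\tau^{-1}j,\qquad \sigma\tau=\tau\sigma,\qquad \sigma j=j\sigma,$$

*where $\ell\nmid s$ and $\zeta_s\in K$. Suppose that for $n$ distinct values of $\lambda\in\boldsymbol{\mu}_s$, the module $T_\lambda=\ker(\tau-\lambda)$ has the following properties:*

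(a) *$j^2=-1$ on $T_\lambda$;*

(b) *$T_\lambda$ has rank $(\ell-1)/e$, and $\sigma$ fixes none of its nonzero elements.*

*Then $v(\det f)\geq n$.*

*Proof.* Put $h(x,y)=f(x,jy)$, and let $h_\lambda$ be the restriction of $h$ to $T_\lambda$. Since $s$ is a unit, $T=\bigoplus_{\lambda\in\boldsymbol{\mu}_s}T_\lambda$. This sum is orthogonal for $h$, because $h(\tau x,y)=f(x,\tau^{-1}jy)=h(x,\tau y)$. Thus

$$v(\det f)=v(\det h)=\sum_\lambda v(\det h_\lambda),$$

and all the terms are nonnegative.

Suppose $\lambda$ satisfies (a) and (b). By (a), for $x,y\in T_\lambda$ we have

$$h(x,y)=f(jx,j^2y)=-f(jx,y)=h(y,x).$$

Since $\sigma$ preserves $h$ and $T_\lambda$, it follows that

$$h(x,(\sigma-\sigma^{-1})y)=h(x,\sigma y)-h(\sigma x,y)$$

is an alternating form on $T_\lambda$. Hence $\det h_\lambda\cdot\det(\sigma-\sigma^{-1}\mid T_\lambda)$ is a square. By (b) and (1), the second factor is a product of $(\ell-1)/e$ eigenvalues, each of valuation $e/(\ell-1)$, so it has valuation $1$. Therefore $v(\det h_\lambda)\geq1$. □

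## 4. Perfect lattices

**Theorem 4.1.** *Suppose $G$ is a finite group with a normal subgroup $N$ such that $\ell\nmid\#N$ and $G/N$ is a cyclic $\ell$-group. Suppose $V$ is a symplectic $K[G]$-module of dimension $2d$, and $\ell>de+1$. Then $V$ has a perfect lattice.*

*Proof.* We use induction on $d$, the case $d=0$ being trivial. Let $f$ be the form on $V$, and let $S$ be a simple submodule. The restriction of $f$ to $S$ is either zero or nondegenerate.

If it is zero, then $V/S^\perp$ is the dual module $S^\vee$, and Maschke's Theorem gives $V\cong(S\oplus S^\vee)\oplus S^\perp/S$. The symplectic module $S^\perp/S$ has a perfect lattice by induction. For any $G$-stable lattice $\Lambda\subset S$, the lattice $\Lambda\oplus\mathrm{Hom}(\Lambda,\mathcal{O})$ in $S\oplus S^\vee$ is perfect, with the form $((x,\alpha),(y,\beta))\mapsto\beta(x)-\alpha(y)$. If the restriction is nondegenerate and $S\neq V$, apply induction to both summands of $V=S\oplus S^\perp$. We may therefore assume that $V$ is simple. Put $D=\mathrm{End}_G(V)$.

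Suppose $D$ has no element of order $\ell$. Since $\ell>d+1\geq2$, we have $\ell\nmid2d$. Let $\sigma$ be the $\ell$-part of an element of $G$ whose image generates $G/N$. By Lemma 3.1, $V$ is a simple $K[N]$-module. Take any $G$-stable lattice $T$, and scale $f$ so that $f(T,T)=\mathcal{O}$. Then $f$ is perfect on $T$ by Lemma 3.2.

Suppose instead that $D$ has an element of order $\ell$. Then $V$ is a vector space over $M=K(\zeta_\ell)$, and $G$ acts $M$-linearly. By (1), the ramification index of $M/K$ is at least $(\ell-1)/e>d$. Since $[M:K]\dim_MV=2d$, both $\dim_MV$ and the residue degree of $M/K$ equal $1$. Now Lemma 3.3 applies. □

**Corollary 4.2** (Theorem 4.3 of [9]). *Suppose $G$ is of inertia type, $V$ is a symplectic $K[G]$-module of dimension $2d$, and $\ell>de+1$. Then some $G$-stable lattice in $V$ carries a perfect $G$-invariant alternating form.*

*Proof.* Let $H$ be the normal Sylow $p$-subgroup of $G$. Apply Theorem 4.1, taking $N$ to be the inverse image of the prime-to-$\ell$ part of the cyclic group $G/H$. □

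The extra generality of Theorem 4.1 is indicated in Remark 4.5 of [9].

## 5. Sharpness

This section is not needed for §6. Assume here that $\ell$ is odd, and that $M=K(\zeta_\ell)$ has even degree $m=(\ell-1)/e$ over $K$. If $K_0$ is unramified over $\mathbf{Q}_\ell$, this holds for $K=K_0$ with $m=\ell-1$, and for $K=K_0(\zeta_\ell+\zeta_\ell^{-1})$ with $m=2$.

Since $m$ is even, $M/K$ has an automorphism $y\mapsto\bar y$ that inverts $\zeta_\ell$. The form $\mathrm{tr}_{M/K}(x\bar y)$ is symmetric, nondegenerate, and $\boldsymbol{\mu}_\ell$-invariant. Thus if $W$ is a symplectic $K[N]$-module and $b\geq0$, then

$$V=(W\otimes_KM)\oplus K^{2b} \tag{2}$$

is a symplectic $K[N\times\boldsymbol{\mu}_\ell]$-module, with trivial action on $K^{2b}$. Let $\sigma$ be a generator of $\boldsymbol{\mu}_\ell$.

**Theorem 5.1.** *Suppose $\zeta_q\in K$ and $\ell\leq de+1$. Then some group of inertia type has a symplectic module of dimension $2d$ over $K$ with no perfect lattice.*

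*Proof.* In (2) take $b=d-m$ and $W=K^2$, and let $N\subset\mathrm{SL}_2(K)$ be generated by

$$\tau=\begin{pmatrix}\zeta_q&0\\0&\zeta_q^{-1}\end{pmatrix},\qquad j=\begin{pmatrix}0&-1\\1&0\end{pmatrix}. \tag{3}$$

The group $N\times\boldsymbol{\mu}_\ell$ is of inertia type. Indeed, for odd $p$ its quotient by $\langle\tau\rangle$ is cyclic of order $4\ell$, and for $p=2$ the group $N$ has order $8$. The $\zeta_q$-eigenspace of $\tau$ in $V$ is a copy of $M$ on which $j^2=-1$. By Proposition 3.4, no invariant alternating form on a stable lattice is perfect. □

The next result recovers the nonexistence statements in Theorems 6.2 and 6.6 and Corollary 6.4 of [9].

**Proposition 5.2.** *Suppose $N$ is a finite group of order prime to $\ell$, and $W$ is an absolutely simple symplectic $K[N]$-module. Then the module (2) has no perfect lattice.*

*Proof.* By (1), $M/K$ is totally ramified, so our hypotheses persist under unramified extensions of $K$. We may therefore assume $\zeta_4\in K$. By Lemma 3.2, $W$ has a perfect lattice $S$. For $g\in\mathrm{Sp}(S)$, Schur's orthogonality relations show that

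$$1+\frac{\dim W}{\#N}\sum_{u\in N}\mathrm{tr}_W\big((g-1)u^{-1}\big)\,u\ \in\ \mathcal{O}[N]$$

acts as $g$ on $W$ and as $1$ on $K^{2b}$. Its image under the involution $u\mapsto u^{-1}$ of $\mathcal{O}[N]$ acts as the adjoint $g^{-1}$ on $W$, and as $1$ on $K^{2b}$. Hence $\mathrm{Sp}(S)$ preserves every $N$-stable lattice in $V$ and every $N$-invariant form on $V$. Let $\tau,j\in\mathrm{Sp}(S)$ act by the matrices (3), with $\zeta_4$ in place of $\zeta_q$, on one hyperbolic plane of $S$, and trivially on its orthogonal complement. Now apply Proposition 3.4 with $s=4$ and $\lambda=\zeta_4$. □

## 6. Polarizations in an isogeny class

We use the following standard facts (see §§16, 19 and 20 of [5]). Suppose $B$ is an abelian variety over a field $F_0\supseteq\bar{\mathbf{F}}_p$, and $\bar B$ is its base change to a separable closure. Endomorphisms of $B$ act faithfully on $V_\ell(B)=T_\ell(B)\otimes\mathbf{Q}_\ell$, with characteristic polynomials in $\mathbf{Z}[X]$. Suppose $\mathcal{L}$ is an invertible sheaf on $\bar B$ such that the associated homomorphism $\phi_{\mathcal{L}}$ to the dual variety is defined over $F_0$. Since $F_0$ contains all $\ell$-power roots of unity, the Riemann form $E^{\mathcal{L}}$ is a Galois-invariant alternating $\mathbf{Z}_\ell$-valued form on $T_\ell(B)$. It satisfies

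$$\mathrm{ord}_\ell(\det E^{\mathcal{L}})=\mathrm{ord}_\ell(\deg\phi_{\mathcal{L}})=2\,\mathrm{ord}_\ell\,\chi(\mathcal{L}), \tag{4}$$

where $\chi$ is the Euler characteristic. All three terms are infinite if $\phi_{\mathcal{L}}$ is not an isogeny.

To define the twist we need the same two facts as [9] about a supersingular elliptic curve $E$ over $\bar{\mathbf{F}}_p$. If $p=2$, then $\mathrm{Aut}(E)$ contains $N_2$ (Appendix A of [12]). If $p$ is odd, then the Jacobian of $y^2=x^p-x$ is isomorphic to $E^{(p-1)/2}$ (p. 172 of [2]). The choice of $E$ does not matter here: it is unique for $p=3$, and by a theorem of Deligne all products of $g\geq2$ supersingular elliptic curves are isomorphic (see [6] and [8]).

The following result contains Theorem 7.1 of [9], which asserts divisibility by $\ell$.

**Theorem 6.1.** *Suppose $\ell\nmid p(p-1)$, and $E$ is a supersingular elliptic curve over $\bar{\mathbf{F}}_p$. Put $r=(p-1)/2$ for odd $p$, and $r=1$ for $p=2$. Put $F=\bar{\mathbf{F}}_p(t)$ and $F_0=\bar{\mathbf{F}}_p((t))$. Suppose $L/F$ is Galois with group $G=N_p\times\boldsymbol{\mu}_\ell$, and is totally ramified at $t=0$. Then there is an embedding*

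$$c:G\hookrightarrow\mathrm{Aut}(E^{r(\ell-1)})$$

*for which the corresponding twist $A$ of $E^{r(\ell-1)}$ has the following property. If $b\geq0$, $B$ is an abelian variety $F_0$-isogenous to $A\times E^b$, and $\mathcal{L}$ is an invertible sheaf on $\bar B$ with $\phi_{\mathcal{L}}$ defined over $F_0$, then $\ell^r$ divides $\chi(\mathcal{L})$. In particular, $\ell^{2r}$ divides the degree of every polarization of $B$ defined over $F_0$.*

*Proof.* The hypothesis implies that $\ell$ is odd and prime to $\#N_p$. For odd $p$, let $C$ be the smooth projective curve $y^2=x^p-x$, and let $J$ be its Jacobian. The group $N_p$ acts on $C$ by

$$(x,y)\mapsto(\alpha^2x+\beta,\alpha y),\qquad \alpha^{2(p-1)}=1,\quad\beta\in\mathbf{F}_p.$$

It fixes the point at infinity, so the embedding $C\hookrightarrow J$ based at that point is equivariant, and $N_p$ acts faithfully on $J$. Put $\tau(x,y)=(x+1,y)$ and $j(x,y)=(-x,\sqrt{-1}\,y)$. Note that $j^2$ is the hyperelliptic involution. For $p=2$, put $C=J=E$, and let $\tau$ and $j$ be generators of $N_2\subset\mathrm{Aut}(E)$.

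In both cases $J\cong E^r$, $j\tau=\tau^{-1}j$, and $j^2=-1$ on $J$. Also $\tau$ has prime power order $q$, so its characteristic polynomial on $V_\ell(J)$ is divisible by the $q$-th cyclotomic polynomial. Both polynomials have degree $2r$, so they are equal.

Let $c$ be the action of $G$ on $J\otimes_{\mathbf{Z}}\mathbf{Z}[\zeta_\ell]\cong J^{\ell-1}\cong E^{r(\ell-1)}$. It is faithful, because the two factors of $G$ act faithfully and have coprime orders. By total ramification, the absolute Galois group of $F_0$ maps onto $G$. All torsion points of $E$ and $J$ are defined over $\bar{\mathbf{F}}_p$, so this Galois group acts through $G$ on

$$V_\ell(B)\cong V_\ell(A\times E^b)\cong\big(V_\ell(J)\otimes_{\mathbf{Z}}\mathbf{Z}[\zeta_\ell]\big)\oplus\mathbf{Q}_\ell^{2b},$$

trivially on the last summand. Hence $G$ preserves $T_\ell(B)$ and $E^{\mathcal{L}}$.

Take $K=\mathbf{Q}_\ell(\zeta_q)$, so that $e=1$. Put $T=T_\ell(B)\otimes_{\mathbf{Z}_\ell}\mathcal{O}$, and let $\sigma$ generate $\boldsymbol{\mu}_\ell$. For each of the $2r$ primitive $q$-th roots of unity $\lambda$, the $\lambda$-eigenspace of $\tau$ in $T\otimes K$ is the tensor product of a line with $\mathbf{Z}[\zeta_\ell]$. It has dimension $\ell-1$, $j^2$ acts on it as $-1$, and $\sigma$ has no nonzero fixed vector in it. Proposition 3.4 gives $\mathrm{ord}_\ell(\det E^{\mathcal{L}})\geq2r$, and (4) finishes the proof. □

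**Remark 6.2.** Extensions $L$ as in the theorem exist, by the following construction from [9]. The curve $C/N_p$ is a quotient of $C/\langle j^2\rangle\cong\mathbf{P}^1$, so it is rational. Choose a coordinate $t$ on it that vanishes at the image of the point at infinity of $C$. That point is fixed by $N_p$, so $\bar{\mathbf{F}}_p(C)/F$ is totally ramified at $t=0$. Since $\ell\nmid\#N_p$, we may take $L=\bar{\mathbf{F}}_p(C)(t^{1/\ell})$. Varying $b$ gives isogeny classes as above in every dimension $d\geq r(\ell-1)$, which is Corollary 7.3 of [9].

**Remark 6.3.** When $b=0$, the divisibility of $\chi(\mathcal{L})$ by $\ell^r$ can also be deduced from Theorem 3.5 of [11], together with the results of [9].
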